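\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remas}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\Da}{\mathcal{D}^{at}}
\newcommand{\Ha}{\mathcal{H}^\alpha}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\las}{\langle}
\newcommand{\ras}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\title[A short proof of the van der Waals--London law]{A short proof of the van der Waals--London law and its three-body correction for pseudo-relativistic atoms}
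\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study distant neutral atoms with fixed point nuclei and pseudo-relativistic or nonrelativistic electrons. Barbaroux, Hartig, Hundertmark and Vugalter expanded their interaction energy in the distance $d$ with an error $\OO(d^{-10})$, obtaining the van der Waals--London law and the Axilrod--Teller--Muto correction. We give a short, self-contained proof under the same hypotheses, including the critical nuclear charge. The main observation is that the hypothesis of dissociation into neutral atoms already confines the electrons, so neither the HVZ theorem nor Zhislin's theorem is needed. Up to an exponentially small error the molecule is then a bounded perturbation of the non-interacting atoms, and the expansion follows by completing a square. We also correct a combinatorial factor in the three-body coefficient.
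\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec_int}

Neutral atoms attract each other even when their electron clouds do not overlap. This attraction liquefies the noble gases and holds molecular crystals together. F.~London \cite{London} explained it by correlated fluctuations of the atomic dipoles, which lower the energy by an amount proportional to the inverse sixth power of the distance. B.~M.~Axilrod and E.~Teller \cite{AT} and Y.~Muto \cite{Muto} found that for three atoms the next order of perturbation theory adds a term which is not a sum over pairs.

The mathematical theory starts with J.~D.~Morgan and B.~Simon \cite{MS}, who showed that the interaction energy has an asymptotic series, and with E.~H.~Lieb and W.~E.~Thirring \cite{LT}, who proved an upper bound of London's form. I.~Anapolitanos and I.~M.~Sigal \cite{AS} established the leading term for nonrelativistic atoms with Fermi statistics by the Feshbach--Schur method. This line was continued in \cite{A,ALR}.

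J.-M.~Barbaroux, M.~C.~Hartig, D.~Hundertmark and S.~Vugalter \cite{BHHV} treated pseudo-relativistic electrons and computed all terms through the ninth order. Their variational proof rests on versions of the HVZ theorem and of Zhislin's theorem with permutation symmetry, on exponential decay, and on a refined bound for the localization error. The localized wave function is then split into four components, whose interactions are estimated term by term. I.~Anapolitanos, M.~Olivieri and S.~Zalczer \cite{AOZ} later considered two rigid molecules under a weaker symmetry assumption. They too go through pseudo-relativistic HVZ and Zhislin theorems.

The purpose of this paper is to prove the two main theorems of \cite{BHHV} by a much shorter route. One argument covers any number of atoms and both kinetic energies, and no result of \cite{BHHV} is assumed. Besides textbook material we quote two one-particle facts, the integral formula \eqref{eq_kernel} and the inequality \eqref{eq_SSS}.

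Consider $M\ge2$ nuclei with atomic numbers $Z_k$ at positions $X_k\in\R^3$, and $N=\sum_kZ_k$ electrons. We assume $X_l-X_k=dD_{kl}$ with fixed vectors $D_{kl}\neq0$ for $k\ne l$, and let $d\to\infty$. The Hamiltonian is
\begin{equation}
H=\sum_{i=1}^N\Big(T_i-\sum_{k=1}^M\frac{e^2Z_k}{|x_i-X_k|}\Big)+\sum_{i<j}\frac{e^2}{|x_i-x_j|}+\sum_{k<l}\frac{e^2Z_kZ_l}{|X_k-X_l|},
\end{equation}
where either $T_i=p_i^2/2$, or $T_i=\sqrt{p_i^2+1}-1$ and $Z_ke^2\le2/\pi$ for all $k$. All Hamiltonians are defined by closing their quadratic forms on $H^1=H^1(\R^{3N})$. In the pseudo-relativistic case they are symmetric on $H^1$ by Hardy's inequality, and this is the Friedrichs extension. Starting from $H^{1/2}$ gives the same operator. Semi-boundedness for large $d$ follows from Kato's inequality $|p|\ge2/(\pi|x|)$ and \eqref{eq_IMS} below.

A permutation $\pi\in S_N$ acts by $\T_\pi\psi(x)=\psi(x_{\pi(1)},\dots,x_{\pi(N)})$. Fix an irreducible representation $\alpha$ of $S_N$. The Pauli principle selects the Young patterns with at most two columns, but this restriction plays no role below. Let $P^\alpha$ be the projection onto the functions of type $\alpha$, and put
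\[
\Ha=P^\alpha L^2(\R^{3N}),\qquad E_d^\alpha=\inf\sigma(H|_{\Ha}).
\]

A \emph{cluster decomposition} $\beta=(\cc_1,\dots,\cc_M)$ is a partition of $\{1,\dots,N\}$ into $M$ possibly empty sets. It is \emph{atomic}, $\beta\in\Da$, if $\sharp\cc_k=Z_k$ for all $k$. Set
\begin{equation}
H_\beta=\sum_{k=1}^M\bigg(\sum_{i\in\cc_k}\Big(T_i-\frac{e^2Z_k}{|x_i-X_k|}\Big)+\sum_{\substack{i,j\in\cc_k\\ i<j}}\frac{e^2}{|x_i-x_j|}\bigg),\qquad I_\beta=H-H_\beta .
\end{equation}
Let $S_\beta\subset S_N$ be the subgroup preserving each cluster. For an irreducible representation $\tau$ of $S_\beta$, with projection $P^\tau$, we write $\tau\prec\alpha$ if $\tau$ occurs in the restriction of $\alpha$. Define
\begin{equation}
\K_\beta=\bigoplus_{\tau\prec\alpha}P^\tau L^2(\R^{3N}),\qquad \mu_\beta=\inf\sigma(H_\beta|_{\K_\beta}),\qquad \mu=\min_\beta\mu_\beta .
\end{equation}
Note that $\Ha\subset\K_\beta$, that $\mu_\beta$ does not depend on $d$, and that $\mu_\beta$ is the same for all $\beta\in\Da$.

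Fix $\beta_0=(\cc_1,\dots,\cc_M)\in\Da$ and write $\K=\K_{\beta_0}$. Let $H_0$ be the operator $H_{\beta_0}$ on $\K$ with every $X_k$ replaced by $0$, and let $\W=\ker(H_0-\mu)$. The hypotheses, which go back to \cite{AS}, are the following.

\smallskip
\noindent\textbf{Condition 1.} $\mu_\beta>\mu$ for every $\beta\notin\Da$.

\noindent\textbf{Condition 2.} For each irreducible representation $\tau\prec\alpha$ of $S_{\beta_0}$, the space $\W_\tau=P^\tau\W$ is trivial or has dimension $\dim\tau$.
\smallskip

We shall see that Condition 1 makes $\mu$ an isolated eigenvalue of $H_0$ of finite multiplicity. Let $\Pi$ be the projection onto $\W$ and let $G=(H_0-\mu)^{-1}(1-\Pi)$ be the reduced resolvent on $\K$.

For $k\ne l$ let $\omega=D_{kl}/|D_{kl}|$ and $Y_n(y)=|y|^nP_n(\omega\cdot y/|y|)$, where $P_n$ is the Legendre polynomial. Thus $Y_n$ is a homogeneous harmonic polynomial of degree $n$ on $\R^3$. The multipole interactions are, for $n\ge2$,
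\begin{equation}\label{eq_fn}
f_n^{(k,l)}=e^2\sum_{\substack{i\in\cc_k\\ j\in\cc_l}}\big(Y_n(x_i-x_j)-Y_n(x_i)-Y_n(-x_j)\big),\qquad F_n=\sum_{k<l}\frac{f_n^{(k,l)}}{|D_{kl}|^{n+1}} .
\end{equation}
One has $f_n^{(k,l)}=f_n^{(l,k)}$. For $n=2,3$ these are the dipole--dipole and dipole--quadrupole terms of \cite{BHHV}. In particular
\begin{equation}\label{eq_f2}
f_2^{(k,l)}=e^2\sum_{i\in\cc_k,\ j\in\cc_l}\big(x_i\cdot x_j-3(x_i\cdot\omega)(x_j\cdot\omega)\big).
\end{equation}
For $\phi\in\W$ put $b_1(\phi)=\las F_2\phi,GF_2\phi\ras$ and $b_2(\phi)=\las F_3\phi,GF_3\phi\ras$. With $\phi$ ranging over the unit vectors of $\W$, let
\begin{equation}
a_1=\max b_1(\phi),\qquad a_2=\max\{b_2(\phi):\ b_1(\phi)=a_1\}.
\end{equation}

\subsection{Diatomic molecules}
For $M=2$ we normalize $|D_{12}|=1$, so that $d$ is the distance between the nuclei. The first result is \cite[Theorem 1.2]{BHHV}. Here and below, the numbering is that of the arXiv version.

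\begin{theorem}[van der Waals--London law]\label{thm_two}
Let $M=2$ and assume Conditions 1 and 2. Then $a_1>0$, $a_2>0$ and
\[
E_d^\alpha-\mu=-\frac{a_1}{d^6}-\frac{a_2}{d^8}+\OO(d^{-10}).
\]
\end{theorem}

\subsection{Molecules with $M$ atoms}
For general $M$ a third coefficient appears. Summing over ordered triples of distinct indices, we define
\begin{equation}\label{eq_b3}
b_3(\phi)=\sum_{(k,l,n)}\frac{\las Gf_2^{(k,l)}\phi,\,f_2^{(l,n)}Gf_2^{(n,k)}\phi\ras}{|D_{kl}|^3|D_{ln}|^3|D_{nk}|^3}
\end{equation}
and, again over the unit vectors of $\W$,
\begin{equation}
a_3=\min\{b_3(\phi):\ b_1(\phi)=a_1,\ b_2(\phi)=a_2\}.
\end{equation}
The second result is \cite[Theorem 1.4]{BHHV}.

\begin{theorem}[Axilrod--Teller--Muto correction]\label{thm_many}
Let $M\ge2$ and assume Conditions 1 and 2. Then $a_1>0$, $a_2>0$ and
\[
E_d^\alpha-\mu=-\frac{a_1}{d^6}-\frac{a_2}{d^8}+\frac{a_3}{d^9}+\OO(d^{-10}).
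\]
\end{theorem}

\begin{remas}\leavevmode
\begin{itemize}
\item For $M=2$ the sum \eqref{eq_b3} is empty, so Theorem~\ref{thm_many} contains Theorem~\ref{thm_two}.
\item The formula for $a_3$ in the arXiv version of \cite{BHHV} has an extra factor $8$ in the denominator. This factor would be right if each of the three pairs were summed independently over its two orderings. In a sum over triples it has to be dropped. Appendix~\ref{sec_ATM} confirms that \eqref{eq_b3} gives the classical coefficient.
\item That formula also leaves $\phi$ unspecified. If several symmetry types attain $a_1$ and $a_2$, the one with the least $b_3$ must be taken.
\item The HVZ theorem of \cite{BHHV} is stated for $Ze^2<2/\pi$. The proof below includes the endpoint.
\end{itemize}
\end{remas}

\noindent\textbf{Strategy of the proof.} There are three steps.

First, an electron far from all nuclei may be counted as belonging to any of them. We use two partitions of unity, which give all such electrons to the first and to the second nucleus respectively. If some electron is far away, at least one of the two assignments is not atomic, and by Condition 1 it costs a fixed amount of energy. The resulting inequality passes from the molecule to $H_0$ and yields the existence of $\W$, the spectral gap and exponential decay. We have not seen this use of Condition 1 before. It is what replaces the HVZ and Zhislin theorems.

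Second, near the atomic configurations the molecule has exactly the same energy as $H_0+V$, where $V$ is the interaction cut off to a bounded function. Both problems can be restricted to this region at an exponentially small cost. After this step only one cluster decomposition is left, and no localization error.

Third, the state $\phi-GV\phi$ solves the eigenvalue equation up to $\OO(d^{-6})$. Completing a square then gives the energy up to $\OO(d^{-12})$.

The tools are borrowed, and we include their short proofs. The localization formula is due to M.~Loss, see \cite{LY}. Its weighted form and its use in Agmon's method \cite{Agmon} follow \cite{BHHV}. The computation with $P^\alpha$ in Lemma~\ref{lem_dec} is that of Zhislin and Sigalov \cite{ZS}, extended to nonlocal operators in \cite{BHHV}. Comparison through a common Dirichlet problem is familiar from the theory of multiple wells \cite{HS}. First-order corrected trial states appear in \cite{BHHV,ALR}, and the symmetry arguments of Section~\ref{sec_orth} come from \cite{AS,BHHV}.

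Section~\ref{sec_loc} contains the localization and decay estimates, and Section~\ref{sec_bind} the first two steps. Section~\ref{sec_orth} collects the properties of the interaction, and Section~\ref{sec_proof} completes the proof. Throughout, $d$ is large and $C,c>0$ are constants independent of $d$.

\section{Localization error and exponential decay}\label{sec_loc}

In this section $A$ is $\sum_iT_i$ plus a real potential consisting of Coulomb terms and a bounded function.

\begin{lem}\label{lem_loc}
Let $\xi$ be a bounded real Lipschitz function on $\R^{3N}$. There is a bounded quadratic form $\calL_\xi$ on $L^2$, independent of the potential, such that for $u\in H^1$
\begin{equation}\label{eq_loc}
\las\xi u,A\xi u\ras=\re\las\xi^2u,Au\ras+\calL_\xi[u].
\end{equation}
If $A$ is semi-bounded, multiplication by $\xi$ is continuous in the form norm and \eqref{eq_loc} holds on the form domain. Moreover, with $C$ depending only on $N$:
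\begin{enumerate}
\item[(a)] if $\xi$ has Lipschitz constant $\Lambda$ and is constant outside a closed set $\Omega\subset\R^{3N}$, then $|\calL_\xi[u]|\le C\Lambda^2\|u\|\,\|\id_\Omega u\|$;
\item[(b)] if $\xi>0$ and $\log\xi$ has Lipschitz constant $\nu\le\frac12$, then $|\calL_\xi[u]|\le C\nu^2\|\xi u\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The potential cancels in \eqref{eq_loc}. In the nonrelativistic case $\calL_\xi[u]=\frac12\int|\nabla\xi|^2|u|^2$, which gives (a) and (b). In the pseudo-relativistic case we have, by \cite[Theorem 7.12]{LL},
\begin{equation}\label{eq_kernel}
\las u,T_ju\ras=\iint t(y)\,|u(x+y^j)-u(x)|^2\,dy\,dx,\qquad t(y)=\frac{K_2(|y|)}{4\pi^2|y|^2}.
\end{equation}
Here $y^j\in\R^{3N}$ has $y\in\R^3$ in the $j$-th place and zeros elsewhere. The Bessel function $K_2(s)$ is positive, $\OO(s^{-2})$ at zero and $\OO(\ee^{-s})$ at infinity. Hence $\int t(y)|y|^2\ee^{|y|/2}dy<\infty$. For real $a,b$ and complex $z,w$,
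\[
|az-bw|^2-\re\big(\overline{(a^2z-b^2w)}(z-w)\big)=(a-b)^2\re(\bar zw).
\]
Polarizing \eqref{eq_kernel} therefore gives \eqref{eq_loc} with
\[
\calL_\xi[u]=\sum_j\iint t(y)\big(\xi(x+y^j)-\xi(x)\big)^2\re\big(\overline{u(x)}u(x+y^j)\big)\,dy\,dx .
\]
The squared difference is at most $\Lambda^2|y|^2(\id_\Omega(x)+\id_\Omega(x+y^j))$ in case (a), and at most $\nu^2|y|^2\ee^{\nu|y|}\xi(x)\xi(x+y^j)$ in case (b). Both bounds follow by the Cauchy--Schwarz inequality in $x$.

For the extension to the form domain we may assume $A\ge0$ and $|\xi|\le\frac12$. Adding \eqref{eq_loc} for $\xi$ and for $\sqrt{1-\xi^2}$ gives $\las\xi u,A\xi u\ras\le\las u,Au\ras+C_\xi\|u\|^2$ on $H^1$. Thus every bounded real Lipschitz multiplier is continuous in the form norm, and \eqref{eq_loc} extends by density.
\end{proof}

Now let $\X$ be $\Ha$ or $\K$. Suppose that $A$ is semi-bounded and commutes with the corresponding group, $S_N$ or $S_{\beta_0}$. Let $r\ge0$ be a function on $\R^{3N}$ with Lipschitz constant $1$ which is invariant under this group. Bounded functions of $r$ then preserve $\X$. For $L>0$ define the Dirichlet energy
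\begin{equation}
\mathcal E_L(A;\X,r)=\inf\big\{\las u,Au\ras:\ u\in\X\cap H^1,\ \|u\|=1,\ u=0\text{ on }\{r>L\}\big\}.
\end{equation}

\begin{lem}\label{lem_agmon}
Suppose that $A-\lambda\ge\gamma-b\,\id_{\{r\le R\}}$ on $\X$, where $\gamma,b,R>0$. There are $\nu_0,C>0$, depending only on $N,\gamma,b,R$, with the following properties.
\begin{enumerate}
\item[(a)] If $0<\nu\le\nu_0$, $0<s\le\infty$ and $\xi=\ee^{\nu\min\{r,s\}}$, then for every $u\in\X$ in the domain of $A$
\[
\|\xi u\|\le C\big(\|u\|+\|\xi(A-\lambda)u\|\big).
\]
\item[(b)] If $\lambda=\inf\sigma(A|_\X)$ and $L\ge C$, then $0\le\mathcal E_L(A;\X,r)-\lambda\le C\ee^{-\nu_0L/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $s<\infty$ and $\nu\le\frac12$, the hypothesis and Lemma~\ref{lem_loc}(b) give
\[
\gamma\|\xi u\|^2-b\,\ee^{2\nu R}\|u\|^2\le\las\xi u,(A-\lambda)\xi u\ras\le\|\xi u\|\,\|\xi(A-\lambda)u\|+C\nu^2\|\xi u\|^2 .
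\]
Choose $\nu_0\le\frac12$ with $C\nu_0^2\le\gamma/2$ and solve for $\|\xi u\|$. The case $s=\infty$ follows by monotone convergence.

(b) Since $\lambda$ is in the spectrum, there is a unit vector $u\in\X$ with $\|(A-\lambda)u\|\le\ee^{-\nu_0L}$. Part (a) with $\nu=\nu_0$ and $s=L$ yields $\|\id_{\{r\ge L/2\}}u\|\le C\ee^{-\nu_0L/2}$. Let $\chi=\min\{1,(2-2r/L)_+\}$. For large $L$ we have $\|\chi u\|\ge\frac12$ and, by Lemma~\ref{lem_loc}(a),
\[
\las\chi u,(A-\lambda)\chi u\ras\le\|(A-\lambda)u\|+C\|\id_{\{r\ge L/2\}}u\|\le C\ee^{-\nu_0L/2}.
\]
Approximate $u$ in the form norm by $u_n\in\X\cap H^1$ and use the $\chi u_n$ as trial functions. This proves the upper bound. The lower bound is the variational principle.
\end{proof}

\section{Binding and reduction to a bounded perturbation}\label{sec_bind}

This section uses only Condition 1. For $\beta\in\Da$, let $X_\beta\in\R^{3N}$ be the configuration in which the electrons of the $k$-th cluster sit at $X_k$. Put
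\begin{gather}
\rho(x)=\min_{\beta\in\Da}|x-X_\beta|,\qquad L=\tfrac14\min_{k\ne l}|X_k-X_l|,\\
V(x)=I_{\beta_0}(X_{\beta_0}+x)\,\id_{\{|x|\le L\}} .
\end{gather}
The function $\rho$ is $S_N$-invariant and has Lipschitz constant $1$, and $L$ is proportional to $d$. The function $V$ is $S_{\beta_0}$-invariant. On its support particles of different atoms are at least $2L$ apart, so $\|V\|_\infty\le C/d$.

\subsection{Confinement of the electrons}

\begin{prop}\label{prop_conf}
There are $\gamma,R>0$ such that for all large $d$
\begin{equation}\label{eq_conf}
H-\mu\ge\gamma-2\gamma\,\id_{\{\rho\le R\}}\qquad\text{on }\Ha .
\end{equation}
\end{prop}

\begin{proof}
Let $1\le a<L$, so that the balls $\{z\in\R^3:|z-X_k|\le2a\}$ are disjoint. Put $\vartheta_k(z)=\frac\pi2\min\{1,(|z-X_k|/a-1)_+\}$. Fix $m\in\{1,2\}$ and define
\[
w_k=\cos\vartheta_k\quad(k\ne m),\qquad w_m=\prod_{k\ne m}\sin\vartheta_k .
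\]
At each point at most one $\vartheta_k$ differs from $\pi/2$, so $\sum_kw_k^2=1$. For every $k$, including $k=m$, the support of $w_k$ has distance at least $a$ from each $X_l$ with $l\ne k$.

For a decomposition $\beta$ let $J_\beta(x)=\prod_iw_{k(i)}(x_i)$, where $k(i)$ is the cluster of $\beta$ containing $i$. These functions satisfy $\sum_\beta J_\beta^2=1$ and have Lipschitz constants at most $C/a$. The only negative terms in $I_\beta$ are attractions of electrons to nuclei of other clusters, so $I_\beta\ge-C/a$ on the support of $J_\beta$. Summing \eqref{eq_loc} over $\beta$ and using Lemma~\ref{lem_loc}(a) with $\Omega=\R^{3N}$, we get for all $\psi\in H^1$
\begin{equation}\label{eq_IMS}
\las\psi,H\psi\ras\ge\sum_\beta\las J_\beta\psi,H_\beta J_\beta\psi\ras-\frac Ca\|\psi\|^2 ,
\end{equation}
with $C$ independent of $a$ and $d$.

Since $J_\beta$ is $S_\beta$-invariant, it maps $\Ha$ into $\K_\beta$. By Condition 1, the number $\delta=\min_{\beta\notin\Da}\mu_\beta-\mu$ is positive. Hence on $\Ha$
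\begin{equation}\label{eq_gm}
H-\mu\ge\delta(1-g_m)-\frac Ca,\qquad\text{where } g_m=\sum_{\beta\in\Da}J_\beta^2\le1 .
\end{equation}
If $g_m(x)\neq0$, then for every $k\ne m$ at least $Z_k$ electrons lie within distance $2a$ of $X_k$. If both $g_1(x)$ and $g_2(x)$ are nonzero, this holds for every $k$. As $\sum_kZ_k=N$, it then accounts for all electrons, and $\rho(x)\le R:=2a\sqrt N$. Consequently $g_1+g_2\le1+\id_{\{\rho\le R\}}$. Averaging \eqref{eq_gm} over $m=1,2$ gives
\[
H-\mu\ge\frac\delta2\big(1-\id_{\{\rho\le R\}}\big)-\frac Ca .
\]
Now take $\gamma=\delta/4$ and fix $a$ with $C/a\le\gamma$.
\end{proof}

\subsection{Decoupling of the atoms}

\begin{lem}\label{lem_dec}
For every bounded measurable $h:[0,\infty)\to\R$,
\[
\mathcal E_L\big(H+h(\rho);\Ha,\rho\big)=\mathcal E_L\big(H_0+V+h(|x|);\K,|x|\big).
\]
\end{lem}

\begin{proof}
Write $A=H+h(\rho)$. The set $\{\rho\le L\}$ is the disjoint union of the closed balls $B_\beta=\{|x-X_\beta|\le L\}$, $\beta\in\Da$. The group $S_N$ permutes these balls transitively, and the stabilizer of $B_\beta$ is $S_\beta$. By translation and relabelling, the right-hand side is, for each $\beta\in\Da$, the infimum of $\las u,Au\ras$ over unit vectors $u\in\K_\beta\cap H^1$ supported in $B_\beta$.

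Two different atomic decompositions assign at least two electrons differently, whereas $T_j$ acts on only one. So for each $j$ there is $i\ne j$ such that $x_i$ ranges over disjoint sets on $B_\beta$ and $B_{\beta'}$. Therefore
\begin{equation}\label{eq_cross}
\las u,Au'\ras=0\quad\text{if $u,u'\in H^1$ are supported in different balls.}
\end{equation}
If $\psi\in\Ha\cap H^1$ is supported in $\{\rho\le L\}$, then $\psi_\beta=\id_{B_\beta}\psi$ belongs to $\K_\beta\cap H^1$ and $\las\psi,A\psi\ras=\sum_\beta\las\psi_\beta,A\psi_\beta\ras$. This proves ``$\ge$''.

Conversely, let $0\ne u\in\K_\beta\cap H^1$ be supported in $B_\beta$. The projections $P^\tau$ commute with $A$ and preserve this support condition. We may thus assume $u=P^\tau u$ for one $\tau\prec\alpha$. Let $\chi_\alpha$ be the character of $\alpha$, let $m_\tau\ge1$ be the multiplicity of $\tau$ in $\alpha$, and put
\[
\psi=P^\alpha u=\frac{\dim\alpha}{N!}\sum_{\pi\in S_N}\overline{\chi_\alpha(\pi)}\,\T_\pi u .
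\]
Only $\pi\in S_\beta$ contribute on $B_\beta$. The same character formula for $S_\beta$ shows that
\[
\psi_\beta=\theta u,\qquad\theta=\frac{m_\tau|S_\beta|\dim\alpha}{N!\,\dim\tau}>0 .
\]
Since $P^\alpha$ commutes with $A$, \eqref{eq_cross} gives $\las\psi,A\psi\ras=\las u,A\psi\ras=\theta\las u,Au\ras$. Likewise $\|\psi\|^2=\theta\|u\|^2$. This proves ``$\le$''.
\end{proof}

\begin{corr}\label{cor_gap}
We have
\begin{equation}\label{eq_conf0}
H_0-\mu\ge\gamma-2\gamma\,\id_{\{|x|\le R\}}\qquad\text{on }\K,
\end{equation}
and $\mu=\inf\sigma(H_0)$ is an isolated eigenvalue of finite multiplicity.
\end{corr}

\begin{proof}
For $h=-\mu-\gamma+2\gamma\id_{[0,R]}$, the left-hand side in Lemma~\ref{lem_dec} is nonnegative by \eqref{eq_conf}. Thus $\las u,(H_0+V+h(|x|))u\ras\ge0$ for each compactly supported $u\in\K\cap H^1$ and all large $d$. Such $u$ form a core, so letting $d\to\infty$ proves \eqref{eq_conf0}.

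Condition 1 gives $\mu=\mu_{\beta_0}=\inf\sigma(H_0)$. Solovej, S{\o}rensen and Spitzer \cite{SSS} proved that on $L^2(\R^3)$
\begin{equation}\label{eq_SSS}
|p|-\frac2{\pi|x|}\ge c\,|p|^{1/2}-C,
\end{equation}
see also \cite[Theorem 1.2]{Frank}. For both kinetic energies this implies $H_0\ge c\sum_i|p_i|^{1/2}-C$. (Except at the critical charge, Kato's inequality is enough.) Suppose that the spectral subspace of $H_0$ for $[\mu,\mu+\gamma/2]$ contained an infinite orthonormal sequence $u_n$. This sequence would be bounded in $H^{1/4}$ and weakly convergent to zero. By Rellich's theorem $\|\id_{\{|x|\le R\}}u_n\|\to0$, which contradicts \eqref{eq_conf0}. So this spectral subspace is finite dimensional.
\end{proof}

\begin{prop}\label{prop_red}
Let $\tilde E_d=\inf\sigma\big((H_0+V)|_\K\big)$. Then $E_d^\alpha=\tilde E_d+\OO(\ee^{-cd})$.
\end{prop}

\begin{proof}
Let $\mathcal E$ be the common value in Lemma~\ref{lem_dec} for $h=0$. Since $|\tilde E_d-\mu|\le\|V\|_\infty\to0$, \eqref{eq_conf0} gives $H_0+V-\tilde E_d\ge\gamma/2-2\gamma\id_{\{|x|\le R\}}$. By Lemma~\ref{lem_agmon}(b), $\mathcal E=\tilde E_d+\OO(\ee^{-cd})$.

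In particular $E_d^\alpha\le\mathcal E\le\mu+\gamma/2$, so \eqref{eq_conf} gives $H-E_d^\alpha\ge\gamma/2-2\gamma\id_{\{\rho\le R\}}$. By Lemma~\ref{lem_agmon}(b) again, $\mathcal E=E_d^\alpha+\OO(\ee^{-cd})$.
\end{proof}

\section{Intercluster interaction and orthogonality relations}\label{sec_orth}

From now on we assume both conditions, and $\cc_k$ denotes the clusters of $\beta_0$. Since $\sharp\cc_k=Z_k$, for $|x|\le L$ we have
\[
V=e^2\sum_{k<l}\sum_{\substack{i\in\cc_k\\ j\in\cc_l}}\Big(\frac1{|dD_{kl}-x_i+x_j|}-\frac1{|dD_{kl}-x_i|}-\frac1{|dD_{kl}+x_j|}+\frac1{|dD_{kl}|}\Big).
\]
We insert the expansion $|dD_{kl}-y|^{-1}=\sum_{n\ge0}|dD_{kl}|^{-n-1}Y_n(y)$. It converges geometrically, because $|Y_n(y)|\le|y|^n$ and only $|y|\le2L\le|dD_{kl}|/2$ occurs. The terms with $n=0,1$ cancel. Hence
\begin{equation}\label{eq_series}
V=\id_{\{|x|\le L\}}\sum_{n\ge2}d^{-n-1}F_n
\end{equation}
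with uniform convergence, and for every $m\ge2$
\begin{equation}\label{eq_taylor}
\Big|V(x)-\sum_{2\le n<m}d^{-n-1}F_n(x)\Big|\le C_m\,d^{-m-1}|x|^m\qquad\text{for all }x\in\R^{3N}.
\end{equation}
Indeed, for $|x|\le L$ this is the tail of the series. For $|x|>L$ we have $V=0$ and $|x|/d\ge c$, so each term of the sum obeys the bound separately.

Let $\nu_0$ be given by Lemma~\ref{lem_agmon} for \eqref{eq_conf0}, and put $\|u\|_*=\|\ee^{\nu_0|x|/2}u\|$.

\begin{lem}\label{lem_bounds}
For unit vectors $\phi\in\W$ and $m\ge2$,
\begin{gather}
\Big\|V\phi-\sum_{2\le n<m}d^{-n-1}F_n\phi\Big\|_*\le C_md^{-m-1},\label{eq_Vphi}\\
\|GV\phi\|_*\le Cd^{-3},\qquad\|GV\phi-d^{-3}GF_2\phi\|_*\le Cd^{-4},\qquad\|VGV\phi\|\le Cd^{-6}.\label{eq_GV}
\end{gather}
\end{lem}

\begin{proof}
Lemma~\ref{lem_agmon}(a) gives $\|\ee^{\nu_0|x|}\phi\|\le C$, so \eqref{eq_Vphi} follows from \eqref{eq_taylor}. Applied to the equation $(H_0-\mu)Gu=u-\Pi u$, the same lemma gives $\|Gu\|_*\le C\|u\|_*$ for $u\in\K$. Now use \eqref{eq_Vphi} with $m=2,3$ for the first two bounds in \eqref{eq_GV}, and \eqref{eq_taylor} with $m=2$ for the last one.
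\end{proof}

\begin{lem}\label{lem_orth}
For $\phi\in\W$ the following statements hold.
\begin{enumerate}
\item[(a)] $F_n\phi\perp\W$ and $V\phi\perp\W$, and $\las F_m\phi,GF_n\phi\ras=0$ for $m\ne n$.
\item[(b)] $\las GF_2\phi,F_2GF_2\phi\ras=b_3(\phi)$.
\item[(c)] $b_j(\phi)=\sum_\tau b_j^\tau\|P^\tau\phi\|^2$ for $j=1,2,3$, with real constants $b_j^\tau$. The sum runs over the $\tau$ with $\W_\tau\ne\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Condition 2, the nonzero spaces $\W_\tau$ are irreducible and mutually inequivalent under $S_{\beta_0}$. By Schur's lemma, an operator on $\W$ commuting with $S_{\beta_0}$ is a scalar on each $\W_\tau$. We use this three times.

(a) Simultaneous rotations of all $x_i$ commute with $H_0$ and $S_{\beta_0}$. They therefore act on $\W_\tau$ by a one-dimensional representation of $SO(3)$, which must be trivial. So every $\phi\in\W$ is rotation invariant. The map
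\[
Y\mapsto\big(Y(x_i-x_j)-Y(x_i)-Y(-x_j)\big)\phi,
\]
defined on the homogeneous harmonic polynomials of degree $n$, thus intertwines the rotations. It follows that $F_n\phi$ has total angular momentum $n$, and so do $GF_n\phi$ and $\id_{\{|x|\le L\}}F_n\phi$. Different angular momenta are orthogonal. Together with \eqref{eq_series} this proves (a).

(b) Expand $\las GF_2\phi,F_2GF_2\phi\ras$ into the terms $\las Gf_2^{p}\phi,f_2^{p'}Gf_2^{p''}\phi\ras$, where $p,p',p''$ are unordered pairs of atoms. Each term is an $S_{\beta_0}$-invariant quadratic form on $\W$, and hence a linear combination of the $\|P^\tau\phi\|^2$. So we may assume $\phi\in\W_\tau$.

Let $\mathcal P_k$ be the inversion $x_i\mapsto-x_i$, $i\in\cc_k$. It commutes with $H_0$ and $S_{\beta_0}$, so $\mathcal P_k\phi=\pm\phi$. By \eqref{eq_f2} it changes the sign of $f_2^p$ exactly when $k\in p$. A term therefore vanishes unless every atom occurs an even number of times in $p,p',p''$, that is, unless the three pairs are the sides of a triangle. In that case there is exactly one ordered triple $(k,l,n)$ with $p=\{k,l\}$, $p'=\{l,n\}$ and $p''=\{n,k\}$. This gives \eqref{eq_b3}.

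(c) Each $b_j$ is a real $S_{\beta_0}$-invariant quadratic form on $\W$.
\end{proof}

\section{Proof of the main theorems}\label{sec_proof}

By Proposition~\ref{prop_red} it remains to expand $\tilde E_d-\mu$, the bottom of the spectrum of $A=H_0-\mu+V$ on $\K$. For $\phi\in\W$ let $\hat\phi=\phi-GV\phi$. Since $V\phi\perp\W$,
\begin{equation}\label{eq_quasi}
A\hat\phi=-VGV\phi,\qquad Q(\phi):=\las\hat\phi,A\hat\phi\ras=-\las V\phi,GV\phi\ras+\las GV\phi,VGV\phi\ras .
\end{equation}
Let $q_d$ be the minimum of $Q$ over the unit vectors of $\W$. We first show that
\begin{equation}\label{eq_eff}
\tilde E_d-\mu=q_d+\OO(d^{-12}).
\end{equation}

\subsection{Upper bound}
Take a minimizer $\phi$. By Lemma~\ref{lem_bounds}, $q_d=\OO(d^{-6})$ and $\|\hat\phi\|^2=1+\|GV\phi\|^2=1+\OO(d^{-6})$. Hence
\[
\tilde E_d-\mu\le q_d/\|\hat\phi\|^2=q_d+\OO(d^{-12}).
\]

\subsection{Lower bound}
By Corollary~\ref{cor_gap} there is $\kappa>0$ with $H_0-\mu\ge\kappa$ on the orthogonal complement of $\W$ in $\K$. Let $d$ be so large that $\|V\|_\infty\le\kappa/2$. Then $\las V\phi,GV\phi\ras\ge\kappa\|GV\phi\|^2$ shows that $q_d\le0$.

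Given a unit vector $u\in\K$ in the form domain, put $\phi=\Pi u$ and $\eta=u-\hat\phi$. Then $\|\phi\|\le1$ and $\eta\perp\W$. By \eqref{eq_quasi} and \eqref{eq_GV},
\begin{align*}
\las u,Au\ras&=Q(\phi)-2\re\las\eta,VGV\phi\ras+\las\eta,A\eta\ras\\
&\ge q_d\|\phi\|^2-Cd^{-6}\|\eta\|+\frac\kappa2\|\eta\|^2\ \ge\ q_d-Cd^{-12}.
\end{align*}
This completes the proof of \eqref{eq_eff}.

\subsection{The coefficients}
Let $\phi\in\W$ be a unit vector. From \eqref{eq_Vphi} with $m=6$ and Lemma~\ref{lem_orth}(a) we get
\[
\las V\phi,GV\phi\ras=d^{-6}b_1(\phi)+d^{-8}b_2(\phi)+\OO(d^{-10}).
\]
From \eqref{eq_GV}, \eqref{eq_taylor} with $m=3$, and Lemma~\ref{lem_orth}(b) we get
\[
\las GV\phi,VGV\phi\ras=d^{-9}b_3(\phi)+\OO(d^{-10}).
\]
Both errors are uniform in $\phi$. By Lemma~\ref{lem_orth}(c),
\[
q_d=\min_\tau\big(-b_1^\tau d^{-6}-b_2^\tau d^{-8}+b_3^\tau d^{-9}\big)+\OO(d^{-10}).
\]
There are finitely many $\tau$. For large $d$ the minimum is therefore attained where the triple $(-b_1^\tau,-b_2^\tau,b_3^\tau)$ is lexicographically smallest. By Lemma~\ref{lem_orth}(c), this smallest triple is $(-a_1,-a_2,a_3)$. Together with \eqref{eq_eff} and Proposition~\ref{prop_red}, this gives the asserted expansion.

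Finally, choose $i\in\cc_1$ and $j\in\cc_2$. At the point where $x_i=-x_j=D_{12}/|D_{12}|$ and all other coordinates vanish, $F_n=e^2|D_{12}|^{-n-1}(2^n-2)\ne0$. So the polynomial $F_n$ is nonzero almost everywhere, and $F_n\phi\ne0$. Since $F_n\phi\perp\W$, it follows that $\las F_n\phi,GF_n\phi\ras>0$. Thus $a_1>0$ and $a_2>0$, and Theorems~\ref{thm_two} and~\ref{thm_many} are proved. \qed

\appendix
\section{Angular dependence of the three-body term}\label{sec_ATM}

This appendix is not used in the proof. It checks the normalization of \eqref{eq_b3} by the classical computation \cite{AT,Muto}.

Let $\W_\tau\ne\{0\}$. On $P^\tau L^2$ we have $H_0-\mu=\sum_kh_k$, where $h_k\ge0$ acts on the $k$-th atom, and $\W_\tau=\bigotimes_k\ker h_k$. By Lemma~\ref{lem_orth}(c) we may compute $b_3^\tau$ with a normalized product $\phi=\bigotimes_k\phi_k$. As in the proof of Lemma~\ref{lem_orth}(a), each $\ker h_k$ consists of rotation invariant functions. Hence the components of the dipole moment $\xi_k=\sum_{i\in\cc_k}x_i$ satisfy
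\[
\las\xi_k^a\phi_k,g(h_k)\xi_k^b\phi_k\ras=\delta_{ab}\int g\,dm_k
\]
for bounded measurable $g$, with a nonzero finite measure $m_k$ supported in $(0,\infty)$. By \eqref{eq_f2}, $f_2^{(k,l)}=e^2\,\xi_k\cdot\Gamma_{kl}\xi_l$ with $\Gamma_{kl}=1-3\omega\omega^{\mathsf T}$. The joint spectral theorem for the $h_k$ then gives
\[
\las Gf_2^{(k,l)}\phi,f_2^{(l,n)}Gf_2^{(n,k)}\phi\ras=e^6\tr(\Gamma_{kl}\Gamma_{ln}\Gamma_{nk})\iiint\frac{dm_k(s)\,dm_l(t)\,dm_n(u)}{(s+t)(s+u)} .
\]
Let $\theta_k,\theta_l,\theta_n$ be the angles of the triangle $X_kX_lX_n$. Since $\sum\cos^2\theta=1-2\prod\cos\theta$, the trace equals
\[
-6+9\sum\cos^2\theta+27\prod\cos\theta=3\Big(1+3\prod\cos\theta\Big).
\]
Summing over the six orderings of each triple, we obtain
\begin{gather*}
b_3^\tau=\sum_{k<l<n}c_{kln}\frac{1+3\cos\theta_k\cos\theta_l\cos\theta_n}{|D_{kl}|^3|D_{ln}|^3|D_{nk}|^3},\\
c_{kln}=12e^6\iiint\frac{(s+t+u)\,dm_k(s)\,dm_l(t)\,dm_n(u)}{(s+t)(t+u)(u+s)}>0 .
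\end{gather*}
In particular $a_3>0$ for three atoms at the corners of an equilateral triangle. In the model with one excitation energy $\varepsilon$ and polarizability $\alpha_0$, the measure $m_k$ is the point mass $\alpha_0\varepsilon/(2e^2)$ at $\varepsilon$. The formula then gives the familiar value $c_{kln}=\frac9{16}\varepsilon\alpha_0^3$.

\end{document}
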